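\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Stable Bundles on Curves and Stratifications\\ in Positive Characteristic}
\author{Claude}
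\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact Riemann surface every stable bundle of degree zero comes from a representation of the fundamental group. In characteristic $p$ the place of such representations is taken by stratified bundles. We prove that, for $p$ large in terms of $n$ and $g$, every stable bundle of rank $n$ and degree zero on every smooth projective curve of genus $g$ carries a stratification. In particular the generalized Verschiebung is surjective. This was known for Mumford curves. A condition on $p$ is needed: we give counterexamples in characteristic $2$ for every genus $g\geq 2$. As an application, for large $p$ the group $\mathrm{SL}_n$ is a differential Galois group on every projective curve of genus $g$, even over $\Fpbar$.
\end{abstract}

\section{Introduction and summary}\label{s1}

Let $C$ be an algebraically closed field of characteristic $p>0$ and let $X$ be a smooth, projective, irreducible curve of genus $g\geq 2$ over $C$. Write $X^{(i)}$ for its Frobenius twists and $F\colon X^{(i)}\to X^{(i+1)}$ for the relative Frobenius. A {\it stratification} of a vector bundle $E$ on $X$ is an action of the sheaf of all differential operators $\mathcal D_{X/C}$ that extends the $O_X$-module structure. By a theorem of Katz \cite[Theorem~1.3]{Gie}, this amounts to a sequence of bundles $E_i$ on $X^{(i)}$, with $E_0=E$, and isomorphisms $F^*E_{i+1}\cong E_i$. The first step, $F^*E_1\cong E$, amounts to a connection on $E$ with $p$-curvature zero \cite[Theorem~5.1]{Ka}. Such a connection is called {\it dormant}. Stratified bundles form a Tannakian category. The group attached to an object is its {\it differential Galois group}, and it is reduced \cite{Sa}.

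The basic difficulty of the subject, stressed by van der Put in \cite{vdP}, is to find stratified bundles at all. On an affine curve one can write down projective systems. On a projective curve the construction in \cite{vdP} is rigid analytic and applies to Mumford curves only. It is suggested there (after Proposition~1.3) that few regular singular objects exist over $\Fpbar$.

Over the complex numbers the existence problem is solved by the theorems of Weil \cite{We} and of Narasimhan and Seshadri \cite{NS}, according to which every stable bundle of degree zero is flat. In characteristic $p$ one direction is known. If $(E_i)$ is an irreducible stratified bundle, then $E_i$ is stable of degree zero for $i\gg0$ \cite[Proposition~2.3]{EM}. We study the converse.

\begin{Question}\label{Q}
Does every stable bundle of degree zero on $X$ carry a stratification?
\end{Question}

If $F^*E_1$ is stable, then so is $E_1$. The question is therefore one about the surjectivity of the {\it generalized Verschiebung} $V\colon E_1\mapsto F^*E_1$, a rational map between moduli spaces of semistable bundles of degree zero. This problem is considered in \cite{LP1,Du}. The following is known.

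\begin{enumerate}\itemsep=0pt
\item[(a)] {\it For Mumford curves the answer is positive.} By Faltings \cite{Fa1} and van der Put and Reversat \cite{PR}, every semistable bundle of degree zero comes from a representation of the Schottky group, and such bundles are stratified \cite[Theorem~4.2]{vdP}. By constructibility one gets a positive answer on a dense open subset of the moduli space of curves. This subset depends on $p$ and on the rank, and the argument does not tell whether a given curve belongs to it.
\item[(b)] {\it For every curve, $V$ is dominant} \cite[Theorem~A.6]{Os}. Over an uncountable field a very general stable bundle is therefore stratified. Over $\Fpbar$, deleting countably many subvarieties may leave nothing.
\item[(c)] {\it For rank two, genus two and small $p$ there are explicit equations for $V$} \cite{LP1,LP2,Du}. For ordinary curves of genus two in characteristic $2$, Laszlo and Pauly \cite{LP1} show that $V$ is surjective in rank two, and that it is not if one fixes the determinant.
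\end{enumerate}

The obstacle in general is that $V$ has base points \cite{LaP}. When a stable bundle moves to a special position, its preimages may run into the base locus, and one has to show that they do not all do so. Our main result is the following.

\begin{Theorem}\label{main}
For $n\geq1$ and $g\geq2$ there is a number $p_0(n,g)$ with the following property. Let $X$ be any curve of genus $g$ over an algebraically closed field of characteristic $p>p_0(n,g)$. Let $E$ be any stable bundle on $X$ of degree zero and rank $\leq n$. Then:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The set of dormant connections on $E$ is finite and non-empty.
\item[$(2)$] Every dormant connection on $E$ extends to a stratification.
\end{enumerate}
Hence every polystable bundle of rank $n$ and degree zero on $X$ carries a stratification, and the generalized Verschiebung in rank $n$ and degree zero is surjective.
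\end{Theorem}

There is no hypothesis on the $p$-rank of $X$, on the field, or on the position of $X$ and $E$ in moduli. Combined with \cite{EM}, the theorem describes the irreducible stratified bundles. Up to a Frobenius shift, each one is a stable bundle together with an infinite sequence of choices from finite non-empty sets, and every stable bundle of degree zero occurs.

Our proof gives no explicit value for $p_0(n,g)$, and it does not treat semistable bundles that are not polystable. Some bound on $p$ is necessary, as Section~\ref{s6} shows:

{\it On every curve of genus $g\geq2$ and $2$-rank zero in characteristic $2$ there is a stable bundle of rank two and degree zero without any dormant connection.}

In Section~\ref{s5} we return to the problems of \cite{vdP}. For large $p$, irreducible stratified bundles descend to fields of bounded transcendence degree, and:

{\it $\mathrm{SL}_n$ is a differential Galois group on every curve of genus $g$, also over $\Fpbar$.}

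\medskip
The proof of Theorem~\ref{main} runs as follows. Fix a point $x\in X$ and a non-zero vector $v$ in the fibre of $E$ at $x$. The connections on $E$ with a simple pole in the direction of $v$ form an affine space $\Lambda$. In Section~\ref{s2} we construct a Chern class that vanishes unless two given families of connections have a common member. In Section~\ref{s3} we work in characteristic zero and compactify $\Lambda$ in such a way that no point of the boundary is a connection. In Section~\ref{s4} we reduce modulo $p$ and compare $\Lambda$ with the complete family of the Frobenius pull-backs of all semistable bundles. The resulting Chern number is the value at $\sqrt p$ of a polynomial $I(z)$ that does not depend on $p$. We do not compute this polynomial. Its value at $z=1$ counts the bundles isomorphic to $E$ in a complete family containing $E$ once, so it is positive. Thus $I\neq0$, and $I(\sqrt p)\neq0$ for large $p$.

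Several ingredients come from earlier work. The $\varphi$-connections used for the compactification are due to Inaba, Iwasaki and Saito \cite{IIS}. Detecting isomorphisms by a Chern class on a compactified moduli space is the method of Markman \cite{Ma}. Proposition~\ref{closed} is a variant, with one pole, of a case of Simpson's closedness conjecture \cite[Question~7.4]{Si}, proved in \cite{DS} for rank two and in \cite{Hu} for any rank. We give an algebraic proof of the form we need. The action of Frobenius on tautological classes is studied in \cite{NeS}, and the symplectic invariance in Lemma~\ref{univ} is used in \cite{Th}. For the generic degree of $V$ in rank two, which is a polynomial in $p$, see \cite{KW,Zh}. That degree gives no information on special fibres.

\section{Pointed bundles and $\varphi$-connections}\label{s2}

In this section the ground field is algebraically closed of any characteristic. We fix a curve $X$ of genus $g\geq 2$, a point $x\in X$ and the rank $n$. We write $\Omega=\Omega^1_X$, we write $B_x$ for the fibre of a bundle $B$ at $x$, and we put
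\[ m=n^2(g-1)+n. \]

\subsection{Pointed bundles}

A {\it pointed bundle} $(B,v)$ is a bundle $B$ of rank $n$ and degree $0$ with a non-zero vector $v\in B_x$. Let $B^+\supset B$ be the sheaf of the sections of $B\otimes O(x)$ whose polar part is a multiple of $v$. It has degree $1$. The image $H_B$ of $B_x\to B^+_x$ is a hyperplane, and $(B^+,H_B)$ determines $(B,v)$ up to isomorphism.

We call $(B,v)$ {\it stable} if $B^+$ is stable. For a subbundle $G\subset B$ put $\varepsilon(G)=1$ if $v\in G_x$ and $\varepsilon(G)=0$ otherwise. The saturation of $G$ in $B^+$ has degree $\deg G+\varepsilon(G)$. So stability means
\begin{equation}\label{stab}
\deg G+\varepsilon(G)\leq0\quad\text{for all subbundles } 0\neq G\neq B.
\end{equation}
If $(B,v)$ is stable, then $B$ is semistable. If $B$ is stable, then $(B,v)$ is stable for every $v$.

The stable pointed bundles are parametrized by a $\mathbb P^{n-1}$-bundle $Y=Y(X,x)$ over the moduli space of stable bundles of rank $n$ and degree $1$. Thus $Y$ is smooth, projective and irreducible of dimension $m$. Stable pointed bundles have no automorphisms, and $Y$ carries a canonical universal pointed bundle $(\cB,v)$. For a smooth family of pointed curves, the spaces $Y$ form a smooth projective family (see \cite{Lan} for moduli over a base of mixed characteristic).

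A {\it connection on} $(B,v)$ is a map $\nabla\colon B\to B^+\otimes\Omega$, linear over the ground field, that satisfies the Leibniz rule. An ordinary connection on $B$ is an example. The residue of $\nabla$ at $x$ has its image in the line through $v$ and has trace $-\deg B=0$. Therefore it kills $v$.

For stable $(B,v)$ one has $\mathrm{Ext}^1(B,B^+\otimes\Omega)=\Hom(B^+,B)^\vee=0$. Hence connections exist, and by Riemann--Roch they form an affine space of dimension $m$. The triples $(B,v,\nabla)$ with $(B,v)$ stable are thus parametrized by a torsor
\[ Z\longrightarrow Y \]
under a vector bundle of rank $m$.

\subsection{$\varphi$-connections}

A {\it $\varphi$-connection} $A=(A_1,A_0,\varphi,\nabla)$ consists of coherent sheaves $A_1,A_0$ on $X$, an $O_X$-linear map $\varphi\colon A_1\to A_0$, and a map $\nabla\colon A_1\to A_0\otimes\Omega$, linear over the ground field, with
\[ \nabla(fs)=f\nabla(s)+\varphi(s)\otimes df. \]
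These objects form an abelian category. In a family, $\nabla$ is linear over the base. Put $\gamma=4n^2g$ and
\[ \rk A=\rk A_1+\rk A_0,\qquad \theta(A)=\deg A_1+\deg A_0+\gamma(\rk A_1-\rk A_0). \]
We call $A$ {\it stable} if $A_1$ and $A_0$ are bundles of rank $n$ and of degrees $0$ and $1$, and $\theta(A')\leq0$ for all subobjects $A'$ with $0<\rk A'<2n$. Since $\theta(A)=1$, the last condition is equivalent to stability for the slope $\theta/\rk$, and also to semistability.

A pointed bundle with a connection gives the $\varphi$-connection $(B,B^+,\text{inclusion},\nabla)$. We denote it by $[B,\nabla]$.

\begin{Lemma}\label{basic}
\begin{enumerate}\itemsep=0pt
\item[$(1)$] A non-zero morphism between stable $\varphi$-connections is an isomorphism.
\item[$(2)$] Stability is an open condition in families over a noetherian base.
\item[$(3)$] $[B,\nabla]$ is stable for every point $(B,v,\nabla)$ of $Z$.
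\item[$(4)$] In characteristic $p$, let $(B',v)$ be a stable pointed bundle on $(X^{(1)},F(x))$. Consider $v$ as a vector in $(F^*B')_x$. Then $[F^*B',\nabla_{\rm can}]$ is stable, where $\nabla_{\rm can}$ is the canonical connection.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If the image has rank $<2n$, then it has $\theta\leq0$ as a subobject and $\theta\geq1$ as a quotient. So the morphism is injective, and it is bijective by comparison of degrees.

(2) The subobjects with $\theta\geq1$ of the members of a family have finitely many possible ranks and degrees. They are parametrized by closed subschemes of products of relative Quot schemes, and these are proper over the base.

(3), (4) We first show that in both cases the bundle $B$ has the following two properties:
\begin{enumerate}\itemsep=0pt
\item[(i)] the inequality \eqref{stab} holds for the $\nabla$-invariant subbundles;
\item[(ii)] every subsheaf of $B$ has degree $\leq n(n-1)(2g-2)$.
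\end{enumerate}
This is clear in case (3). In case (4) the invariant subbundles are the $F^*G'$, by Cartier descent, and (i) follows. A proper step $G$ of the Harder--Narasimhan filtration of $B$ has positive degree and so is not invariant. Thus $\nabla$ induces a non-zero linear map $G\to(B/G)\otimes\Omega$. Consecutive slopes therefore differ by at most $2g-2$, which gives (ii).

Now let $(G_1,G_0)$ be a subobject of $[B,\nabla]$ of rank strictly between $0$ and $2n$. Then $\rk G_1\leq\rk G_0$. If this inequality is strict, then (ii) gives $\theta\leq 2n(n-1)(2g-2)+1-\gamma<0$. Otherwise the saturation $G$ of $G_1$ is invariant, and (i) gives $\theta\leq2\deg G+\varepsilon(G)\leq0$.
\end{proof}

\subsection{A Chern class that detects isomorphisms}

A {\it frame} for a stable $\varphi$-connection $A$ is a hyperplane $H\subset A_{0,x}$ containing the image of $\varphi_x$. The only frame of $[B,\nabla]$ is $H_B$.

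Let $S$ be a smooth quasi-projective variety and $\pi\colon X\times S\to S$ the projection. Suppose that $S$ carries a family $(A,H)$ of framed stable $\varphi$-connections and a family $(B,v,\nabla_B)$ such that all $[B_s,\nabla_B]$ are stable. Define classes in the $K$-groups of $X\times S$ and of $S$ by
\begin{equation}\label{xi}
\alpha=A_1^\vee\otimes\Omega-A_0^\vee,\qquad \beta=A_{1,x}^\vee-A_{0,x}^\vee+H^\vee,\qquad \xi=R\pi_*(\alpha\otimes B)+\beta .
\end{equation}
{\it The class $\xi$ does not involve the connection on $B$.} By Riemann--Roch its rank is
\[ n^2(g-1)+\big(n+n^2(g-1)\big)+(n-1)=2m-1. \]

\begin{Proposition}\label{detect}
The set $D=\{s\in S\mid A_s\cong[B_s,\nabla_B]\}$ is closed. If $D$ is empty, then $c_{2m}(\xi)=0$. If $D$ is irreducible of codimension $2m$, then $c_{2m}(\xi)$ is a positive multiple of $[D]$.
\end{Proposition}

\begin{proof}
Let $\cK^0$ be the sheaf of the maps $f\colon A_0\to B^+$ with $f_x(H)\subset H_B$, and let $\cK^1=\mathcal Hom(A_1,B^+\otimes\Omega)$. Both are vector bundles on $X\times S$. For $f$ in $\cK^0$ the map $f\varphi$ takes its values in $B$. So we can define
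\[ \delta\colon\cK^0\to\cK^1,\qquad \delta(f)=\nabla_B\circ f\varphi-(f\otimes1)\circ\nabla_A . \]
The map $\delta$ is $O_S$-linear. Hence $R\pi_*\cK$ is a perfect complex and its formation commutes with base change. The vector $v$ identifies $B^+/B$ with $O_{x\times S}$, and one finds $R\pi_*\cK^1-R\pi_*\cK^0=\xi$.

We compute the hypercohomology at a point $s$ and drop $s$ from the notation. An element $f$ of $\mathbb H^0(\cK)$ gives the morphism $(f\varphi,f)\colon A\to[B,\nabla_B]$. Conversely an isomorphism respects the frames, and so comes from $\mathbb H^0(\cK)$. By Lemma~\ref{basic}(1), $\mathbb H^0(\cK)\neq0$ if and only if $s\in D$.

{\it We claim that $\mathbb H^2(\cK)=0$.} By Serre duality a linear form on $H^1(\cK^1)$ is given by a map $h\colon B^+\to A_1$. If the form vanishes on the image of $H^1(\cK^0)$, then $\tr(h\circ\delta f)$ has residue zero at every point, for every rational section $f$ of $\cK^0$. A calculation in local bases gives
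\[ \tr(h\circ\delta f)=d\tr(hf\varphi)-\tr\big(f\circ(\nabla_A\circ h-\varphi h\circ\nabla_B)\big). \]
Exact forms have no residues, and $f$ is arbitrary. Therefore $\nabla_A\circ h=\varphi h\circ\nabla_B$. This says that $(h|_B,\varphi h)$ is a morphism $[B,\nabla_B]\to A$. If $h\neq0$, it is an isomorphism, and so $h$ is injective. That is impossible, because $\deg B^+=1$ and $\deg A_1=0$.

It follows that $R\pi_*\cK$ is represented by a map of vector bundles $V^0\to V^1$ with $V^1-V^0=\xi$, and $D$ is the locus where this map is not injective on the fibre. If $D=\varnothing$, then $\xi$ is the class of a bundle of rank $2m-1$. The expected codimension of $D$ is $2m$, and the last assertion is the Thom--Porteous formula \cite[Theorem~14.4]{Fu}.
\end{proof}

\section{The connections on a stable bundle in characteristic zero}\label{s3}

In this section the ground field $k$ is algebraically closed of characteristic zero. Let $E$ be a stable bundle of rank $n$ and degree $0$, and let $0\neq v\in E_x$. Let $\Lambda\cong\mathbb A^m$ be the fibre of $Z\to Y$ above $(E,v)$. It carries the tautological family of framed stable $\varphi$-connections $[E,\nabla]$.

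\subsection{A compactification}

\begin{Proposition}\label{compact}
There is a smooth projective variety $\Lbar$, containing $\Lambda$ as a dense open subset, such that the tautological family extends to a family $(\cA,H)$ of framed stable $\varphi$-connections over $\Lbar$.
\end{Proposition}

\begin{proof}
We show that stable $\varphi$-connections have a proper moduli space. For parabolic $\varphi$-connections this is done in \cite{IIS}.

(a) Apply the stability condition to the subobjects $(0,G)$ and $(G,A_0)$. It bounds the degrees of the subbundles of $A_0$ and of $A_1$, so these bundles lie in bounded families. The pair $(\varphi,\nabla)$ is the same as an $O_X$-linear map $\mathcal D^{\leq1}\otimes A_1\to A_0$, where $\mathcal D^{\leq 1}$ denotes the operators of order $\leq1$. With Lemma~\ref{basic}(2), the stable objects form an algebraic stack of finite type.

Their endomorphisms are scalars, and the scalars act with weight $\chi(A_0)-\chi(A_1)=1$ on the line $\det R\Gamma(A_0)\otimes\det R\Gamma(A_1)^{-1}$. The stable objects with a trivialization of this line therefore form an algebraic space $\mathcal M$ of finite type, which carries a universal family.

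(b) Let $R$ be a complete discrete valuation ring over $k$ with uniformizer $t$ and algebraically closed residue field. Take two stable families over $R$ and an isomorphism of their generic fibres. After multiplication by a power of $t$ it extends over $R$ with non-zero reduction. By Lemma~\ref{basic}(1) the extension is an isomorphism. Hence $\mathcal M$ is separated.

(c) For properness we use Langton's argument \cite{La}. Let a stable object over the field of fractions of $R$ be given. Extend $A_1$ and $A_0$ to bundles on $X_R$ and multiply the first by a high power of $t$. Then $\varphi$ and $\nabla$ extend as well, and we obtain a family $\cA^0$ over $R$.

Suppose that the special fibre $A^j$ of $\cA^j$ is not stable. Let $G^j$ be its maximal destabilizing subobject, put $Q^j=A^j/G^j$, and let $\cA^{j+1}=\ker(\cA^j\to Q^j)$. There is an exact sequence
\[ 0\to Q^j\to A^{j+1}\to G^j\to0 . \]
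All subobjects of $Q^j$ have smaller slope than $G^j$. Hence either $G^{j+1}\to G^j$ is an isomorphism, or the pair (slope, rank) of $G^{j+1}$ is lexicographically smaller than that of $G^j$. The slopes exceed $1/2n$ and have bounded denominators. So, if the process does not stop, we may assume that all $G^{j+1}\to G^j$ are isomorphisms. Then so are the maps $Q^j\to Q^{j+1}$, which are induced by multiplication by $t$. Consequently $\cA^0/\cA^j$ is flat over $R/t^j$ with reduction $Q^0$.

The projective $R$-scheme of the quotients of $\cA^0$ with the ranks and degrees of $Q^0$ thus has points over every $R/t^j$. So its generic fibre is not empty, which contradicts stability. The process stops, and $\mathcal M$ is proper.

(d) Line bundles on $\Lambda$ are trivial, so the tautological family comes from a morphism $\Lambda\to\mathcal M$. By Chow's lemma for algebraic spaces and resolution of singularities, this morphism extends to a smooth projective compactification of $\Lambda$. After further blowing up outside $\Lambda$, the frame extends as a section of the bundle of hyperplanes in $\cA_{0,x}$. By continuity it contains the image of $\varphi_x$ everywhere.
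\end{proof}

\subsection{The boundary contains no connections}

\begin{Proposition}\label{closed}
For $y\in\Lbar\setminus\Lambda$ the map $\varphi_y$ is not injective.
\end{Proposition}

\begin{proof}
Let $y\in\Lbar$ be such that $\varphi_y$ is injective. We show that $y\in\Lambda$. Choose a smooth projective curve $T$, a morphism $T\to\Lbar$, a point $t_0\mapsto y$ and a neighbourhood $T_0$ of $t_0$ such that $T_0\setminus\{t_0\}$ maps into $\Lambda$. Pull $\cA$ back to $X\times T_0$.

The cokernel of $\varphi$ is flat over $T_0$, has length one on the fibres, and is generically supported at $x$. So it is a line bundle on $x\times T_0$, and $\cA_0$ is the modification of $\cA_1$ along a line subbundle $\cL\subset\cA_{1,x}$. Over $T_0\setminus\{t_0\}$ the pair $(\cA_1,\cL)$ is the constant pair $(E,kv)$. Glue it to the constant pair over $T\setminus\{t_0\}$. The result is a bundle $\cE$ on the surface $X\times T$, with a line subbundle $\cL$ of its restriction to $x\times T$.

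{\it Step 1: $\ch_2(\cE)=0$.} The Atiyah class of $\cE$ is a sum $a_X+a_T$ with $a_X\in H^1(\mathcal End(\cE)\otimes\Omega_X)$ and $a_T\in H^1(\mathcal End(\cE)\otimes\Omega_T)$. Up to sign, the image of the number $\ch_2(\cE)$ in $k=H^2(\Omega_X\otimes\Omega_T)$ is $\tr(a_X\cup a_T)$.

Let $P\subset\mathcal End(\cE)$ be the sheaf of the endomorphisms that preserve $\cL$. Let $N\supset\mathcal End(\cE)$ be the sheaf of the endomorphisms with at most a simple pole along $x\times T$, whose polar part has image in $\cL$ and kills $\cL$. The trace extends to a pairing $N\otimes P\to O$. Using local bases adapted to $\cL$, one lifts $a_T$ to a class $\tilde a_T\in H^1(P\otimes\Omega_T)$. Then
\[ \tr(a_X\cup a_T)=\tr(\bar a_X\cup\tilde a_T), \]
where $\bar a_X$ is the image of $a_X$ in $H^1(N\otimes\Omega_X)$.

The class $\bar a_X$ is the obstruction to a connection along $X$ with pole in $N$. Over $T_0$ the given $\nabla$ is such a connection, and over $T\setminus\{t_0\}$ there is a constant one. Let $q\colon X\times T\to T$ be the projection. It follows that $\bar a_X$ comes from $H^1(T,q_*(N\otimes\Omega_X))$.

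Let $\kappa\in H^0(T,R^1q_*P\otimes\Omega_T)$ be the image of $\tilde a_T$. Cup product with $\kappa$ defines a map of sheaves
\[ q_*(N\otimes\Omega_X)\longrightarrow R^1q_*\Omega_X\otimes\Omega_T=\Omega_T . \]
The Leray spectral sequence is multiplicative, so $\tr(\bar a_X\cup\tilde a_T)$ is the image of $\bar a_X$ under the induced map on $H^1(T,-)$. Now $\kappa$ vanishes on $T\setminus\{t_0\}$, where $(\cE,\cL)$ is constant, and $\Omega_T$ has no torsion. The map of sheaves is therefore zero. Since $k$ has characteristic zero, $\ch_2(\cE)=0$.

{\it Step 2: $\cE$ is constant near $t_0$.} For large $j$ there is an exact sequence
\[ 0\to\cE\to E\boxtimes O_T(jt_0)\to Q\to0, \]
with $Q$ killed by a power of a local parameter $t$ at $t_0$. The sheaves $Q_i=t^iQ/t^{i+1}Q$ on $X$ are quotients of $E$. The middle term has $\ch_2=0$, and the fibre $X\times t_0$ has trivial normal bundle. So Step~1 gives
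\[ \sum_i\deg Q_i=\ch_2(Q)=0. \]
Since $E$ is stable of degree zero, each quotient of $E$ other than $0$ and $E$ has positive degree. Hence every $Q_i$ is $0$ or $E$, and $\cE=E\boxtimes O_T(j't_0)$ for some $j'$.

After rescaling the identification by a power of $t$, we have $\cA_1=E\boxtimes O$ near $t_0$. The line $\cL$ equals $kv$ by continuity. So $\nabla$ defines a morphism from a neighbourhood of $t_0$ to $\Lambda$, which agrees with $T\to\Lbar$ away from $t_0$. Thus $y\in\Lambda$.
\end{proof}

\subsection{A positive Chern number}

Let $\xi$ be the class \eqref{xi} on $\Lbar\times Y$, formed with $(\cA,H)$ and the universal bundle $\cB$.

\begin{Proposition}\label{seed}
$\int_{\Lbar\times Y}c_{2m}(\xi)>0$.
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{detect} to $S=\Lbar\times Z$, which has dimension $3m$. If $(y,z)\in D$, then $\varphi_y$ is injective and so $y\in\Lambda$. Then $z=y$ as points of $Z$. Thus $D$ is the diagonal copy of $\Lambda$ in $\Lbar\times\Lambda\subset\Lbar\times Z$, and it has codimension $2m$. The pull-back of $c_{2m}(\xi)$ to $\Lbar\times Z$ is therefore $e[D]$ with $e>0$.

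In $\Lbar\times\Lambda=\Lbar\times\mathbb A^m$ the closed subvariety $D$ meets each slice $\Lbar\times\{z\}$ transversally in one point. So $[D]$ is the pull-back of a zero-cycle of degree one on $\Lbar$. Consequently, on $\Lbar\times Z$, it is the pull-back of a zero-cycle of degree one on $\Lbar\times Y$. Pull-back along a torsor under a vector bundle is bijective on Chow groups. Hence the integral equals $e$.
\end{proof}

\section{Frobenius and the proof of the main theorem}\label{s4}

We use \'etale cohomology with coefficients in $\overline{\mathbb Q}_2$, in characteristic $\neq2$, and suppress Tate twists. Let $\omega\in H^2(X)$ be the class of a point and let $e_1,\dots,e_{2g}$ be a symplectic basis of $H^1(X)$. The Chern character of the universal bundle on $X\times Y$ has a K\"unneth decomposition
\begin{equation}\label{kunneth}
\ch\cB=1\otimes a+\sum_ie_i\otimes b_i+\omega\otimes f,\qquad a,b_i,f\in H^*(Y).
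\end{equation}

\begin{Lemma}\label{univ}
The integral over $Y$ of a monomial in the homogeneous components of $a$, $b_i$, $f$ depends only on $n$, $g$ and the monomial. It does not depend on the field, the pointed curve or the symplectic basis.
\end{Lemma}

\begin{proof}
Over the complex numbers the integral is locally constant in a family of pointed curves with a locally constant basis. The moduli space of pointed curves is connected, and its monodromy group on $H^1(X,\mathbb Z)$ is $\mathrm{Sp}_{2g}(\mathbb Z)$. So the integral is the same for all complex pointed curves and all integral symplectic bases. It is a polynomial function of the basis, and $\mathrm{Sp}_{2g}(\mathbb Z)$ is Zariski dense in $\mathrm{Sp}_{2g}$. This settles the complex case.

Any pointed curve is defined over a countable field and lifts to characteristic zero. The pair $(Y,\cB)$ lifts with it, and smooth proper base change reduces the general case to the complex one.
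\end{proof}

Let $\Lbar$ be any smooth projective variety of dimension $m$ with a family $(\cA,H)$ of framed stable $\varphi$-connections, and let $\alpha$, $\beta$ be as in \eqref{xi}. For a variable $z$ put
\[ \ch^z\cB=1\otimes a+z\sum_ie_i\otimes b_i+z^2\,\omega\otimes f . \]
This is the result of multiplying $H^i(X)$ by $z^i$, so it does not depend on the basis. Put
\[ \ch^z\xi=\pi_*\big(\ch\alpha\cdot\td X\cdot\ch^z\cB\big)+\ch\beta\ \in\ H^*(\Lbar\times Y)[z]. \]
Let $c_{2m}^z$ be obtained from $\ch^z\xi$ by the universal formula that expresses $c_{2m}$ in terms of the Chern character. We define the polynomial
\[ I(z)=\int_{\Lbar\times Y}c^z_{2m}\ \in\ \overline{\mathbb Q}_2[z]. \]
The Grothendieck--Riemann--Roch theorem gives $I(1)=\int c_{2m}(\xi)$.

Suppose now that the characteristic is $p>2$. Put $Y'=Y(X^{(1)},F(x))$, with universal bundle $\cB'$. Let $\xi'$ be the class \eqref{xi} on $\Lbar\times Y'$, formed with $(\cA,H)$ and the bundle $(F\times1)^*\cB'$ on $X\times Y'$.

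\begin{Lemma}\label{frob}
$\int_{\Lbar\times Y'}c_{2m}(\xi')=I(\sqrt p)$.
\end{Lemma}

\begin{proof}
The map $F^*\colon H^*(X^{(1)})\to H^*(X)$ is an isomorphism of algebras, and it sends the class of a point to $p\omega$. The classes $e_i'$ defined by $F^*e'_i=\sqrt p\,e_i$ therefore form a symplectic basis. Let $a',b'_i,f'$ be the components \eqref{kunneth} of $\ch\cB'$ for this basis. Then
\[ \ch\,(F\times1)^*\cB'=1\otimes a'+\sqrt p\sum_ie_i\otimes b'_i+p\,\omega\otimes f' . \]
By Grothendieck--Riemann--Roch and the K\"unneth formula, the integral of $c_{2m}(\xi')$ is a linear combination of integrals over $Y'$ of monomials in the components of $a',b'_i,f'$. The coefficients are integrals over $\Lbar$. The number $I(\sqrt p)$ is the same linear combination of the corresponding integrals over $Y$. Now apply Lemma~\ref{univ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to treat one rank $n$ at a time.

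(1) Pointed curves of genus $g$, and stable bundles of rank $n$ and degree $0$ on them, form bounded families. So there is a scheme $\Sigma$ of finite type over $\mathbb Z[1/2]$, with a family of quadruples $(X,x,E,v)$ with $E$ stable, such that every such quadruple over an algebraically closed field of characteristic $\neq2$ is a geometric fibre. We have to prove (1) at all geometric points of $\Sigma$ of sufficiently large characteristic.

By noetherian induction it is enough to do this on a dense open subset of each integral closed subscheme of $\Sigma$. A subscheme that does not dominate $\operatorname{Spec}\mathbb Z$ lies over one prime and can be ignored. So we may assume that $\Sigma$ is integral with generic point of characteristic zero.

Apply Propositions~\ref{compact} and~\ref{closed} at the geometric generic point. The resulting data are defined over a finite extension of the function field of $\Sigma$. They spread out over an integral scheme $\Sigma'$ of finite type over $\Sigma$, whose image contains a dense open subset of $\Sigma$. After shrinking $\Sigma'$ we have:
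\begin{enumerate}\itemsep=0pt
\item[(i)] a smooth projective scheme $\Lbar\to\Sigma'$, containing as an open subscheme the affine bundle $\Lambda$ of the connections on $(E,v)$;
\item[(ii)] a family $(\cA,H)$ of framed stable $\varphi$-connections over $\Lbar$ that extends the tautological family on $\Lambda$;
\item[(iii)] the property that $\varphi_y$ is not injective for any geometric point $y$ of $\Lbar\setminus\Lambda$.
\end{enumerate}
Indeed, the locus where stability fails and the locus where (iii) fails are constructible and do not meet the generic fibre.

Each geometric point $s$ of $\Sigma'$ gives a polynomial $I_s(z)$. The schemes $X$, $Y$ and $\Lbar$ are smooth and proper over $\Sigma'$. Their cohomology sheaves are therefore lisse, and all the classes used to define $I_s$ are global sections of such sheaves. As $\Sigma'$ is connected, $I_s=I$ does not depend on $s$. Proposition~\ref{seed}, applied at the generic point, gives $I(1)>0$. Hence $I$ has only finitely many zeros, and $I(\sqrt p)\neq0$ for all large $p$.

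Let $s$ be a geometric point of such a characteristic $p$. By Lemma~\ref{basic}(4), we can apply Proposition~\ref{detect} on $\Lbar_s\times Y'$ to $(\cA,H)$ and $((F\times1)^*\cB',v,\nabla_{\rm can})$. By Lemma~\ref{frob} one has $c_{2m}(\xi')\neq0$, so the closed set $D\subset\Lbar_s\times Y'$ is not empty.

Let $(y,(B',v'))\in D$. Then $\cA_y\cong[F^*B',\nabla_{\rm can}]$, so $\varphi_y$ is injective, and $y\in\Lambda_s$ by (iii). The isomorphism identifies $E$ with $F^*B'$ and the connection $y$ with $\nabla_{\rm can}$. Thus $y$ has no pole and is a dormant connection on $E$.

Conversely, let $y$ be a dormant connection on $E$, and let $B'$ be its sheaf of horizontal sections. Then $F^*B'=E$, so $B'$ is stable, and $(y,(B',v))\in D$. The set of dormant connections on $E$ is therefore the image of $D$ in $\Lbar_s$. This image is non-empty and complete, and it lies in the affine space $\Lambda_s$. So it is finite.

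(2) A dormant connection on $E$ gives $E\cong F^*E_1$, with $E_1$ stable of degree zero on the curve $X^{(1)}$ of genus $g$. By (1) one has $E_1\cong F^*E_2$, and so on. The sequence $(E_i)$ is the required stratification.

The last assertion follows by taking direct sums, since every point of the moduli space of semistable bundles is represented by a polystable bundle.
\end{proof}

\section{Stratifications and differential Galois groups}\label{s5}

\subsection{Extension and descent}

\begin{Corollary}\label{cor}
Let $X$ have genus $g$ and let $p>p_0(n,g)$.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] Let $\nabla$ be a dormant connection on a bundle $M$ of rank $n$ and degree zero, where $M$ need not be semistable. Suppose that all invariant subbundles $0\neq G\neq M$ have negative degree. Then $\nabla$ extends to a stratification.
\item[$(2)$] Suppose that $X$ is defined over an algebraically closed subfield $C_0\subset C$. Then every irreducible stratified bundle of rank $n$ on $X$ descends to an algebraically closed field of transcendence degree $\leq n^2(g-1)+1$ over $C_0$.
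\end{enumerate}
\end{Corollary}

\begin{proof}
(1) The bundle of horizontal sections is stable of degree zero. Apply Theorem~\ref{main} to it.

(2) Let $(E_i)$ be irreducible. Choose $i$ such that $E_j$ is stable for all $j\geq i$ \cite[Proposition~2.3]{EM}. The bundle $E_i$ is defined over an algebraically closed field $C_1\supset C_0$ whose transcendence degree is at most the dimension $n^2(g-1)+1$ of the moduli space. The dormant connections on $E_i$ form a closed subscheme, defined over $C_1$, of the space of all connections. It is finite by Theorem~\ref{main}, so all its points are defined over $C_1$. Hence $E_{i+1}$ and the isomorphism $F^*E_{i+1}\cong E_i$ descend to $C_1$, and one continues by induction. The $E_j$ with $j<i$ are pull-backs of $E_i$.
\end{proof}

Part (2) should be compared with \cite[Proposition~1.3(3)]{vdP}, where the transcendence degree is only known to be countable. Part (1) applies to an absolutely irreducible connection on a projective curve over a number field. Its reductions satisfy the condition on invariant subbundles at almost all primes, by the argument of Lemma~\ref{basic}(2). So at almost all primes {\it the reduction extends to a stratification over $\Fpbar$ if and only if its $p$-curvature is zero}.

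\subsection{The group $\mathrm{SL}_n$}

\begin{Theorem}\label{SL}
Let $n,g\geq2$. If $p$ is large in terms of $n$ and $g$, then $\mathrm{SL}_n$ is the differential Galois group of a stratified bundle on every curve of genus $g$ over every algebraically closed field of characteristic $p$.
\end{Theorem}

We assume from now on that $p>n$. Let $N$ be the moduli space of semistable bundles of rank $n$ with trivial determinant on $X$. Let $U\subset N$ be the open set of the $E$ for which the bundle $\End_0E$ of traceless endomorphisms is stable. Such bundles $E$ are themselves stable.

\begin{Lemma}\label{codim}
For $n\geq3$ and $p$ large in terms of $n$ and $g$, the set $N\setminus U$ has codimension $\geq2$.
\end{Lemma}

\begin{proof}
The strictly semistable locus has codimension $2(n-1)(g-1)-1\geq3$. For the stable locus, the assertion is a constructible condition on the moduli of curves over $\mathbb Z$. So it suffices to prove it for all complex curves.

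By \cite{NS} a stable $E$ comes from an irreducible representation $\rho\colon\pi_1(X)\to\mathrm{SU}(n)$, and $E\in U$ if $\rho$ has dense image. Otherwise the closure $K$ of the image has codimension $\geq2$ in $\mathrm{SU}(n)$ and has finite centralizer. Up to conjugation there are countably many such $K$. For each of them, $H^0$ and $H^2$ of $\pi_1(X)$ with values in $\operatorname{Lie}K$ vanish. So the representations with dense image in $K$ depend on $(2g-2)\dim K$ real parameters modulo conjugation. The real codimension in $N$ is at least $2(2g-2)\geq4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SL}]
Let $E$ be stable with trivial determinant and let $F^*E_1\cong E$. The line bundle $\det E_1$ lies in the kernel of $F^*$, which is killed by $p$. Since $p\nmid n$, we can twist $E_1$ by a power of $\det E_1$ to make its determinant trivial, without changing $F^*E_1$. So Theorem~\ref{main} gives a stratification of $E$ with group $G\subset\mathrm{SL}_n$. It remains to choose $E$ well.

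We use that every curve of genus $\geq 2$ has a stable bundle of rank two with trivial determinant whose Frobenius pull-back is not semistable \cite{LaP}. For $n=2$ take this bundle as $E$. If $G\neq\mathrm{SL}_2$, then $G^o$ is solvable. On a finite \'etale cover $E$ then becomes an extension of line bundles of degree zero, and so all its Frobenius pull-backs are semistable. Hence $G=\mathrm{SL}_2$.

Let $n\geq3$. Suppose that $E\in U$ is not trivialized by any finite \'etale cover. Then $G$ is infinite. The non-zero subrepresentation $\operatorname{Lie}G\subset\mathfrak{sl}_n$ gives a stratified subbundle of $\End_0E$, and this subbundle has degree zero. By stability $\operatorname{Lie}G=\mathfrak{sl}_n$. Since $G$ is reduced, $G=\mathrm{SL}_n$.

{\it We show that such an $E$ exists.} Every curve is a Frobenius twist, so we may work with the spaces $U'\subset N'$ of $X^{(1)}$. Suppose that every bundle in $U'$ is trivialized by a finite \'etale cover, and so comes from a representation of $\pi_1^{\rm et}(X^{(1)})=\pi_1^{\rm et}(X)$ with finite image. The functor from such representations to bundles is fully faithful and commutes with $F^*$. Moreover the bundle is stable if and only if the representation is irreducible. It follows that $V$ defines an injective morphism $U'\to U$. By Theorem~\ref{main} it is also surjective, since $\End_0E_1$ is stable whenever its pull-back is. A bijective morphism of normal varieties is finite, by Zariski's main theorem.

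For a bundle $W\neq0$ on $X$ with $\chi(W)=0$, put $\Theta_W=\{E\in N\mid H^0(E\otimes W)\neq0\}$. This is the zero set of a section of a positive power of the ample determinant line bundle. By \cite{Fa2}, applied to a direct sum, any finite subset of $N$ is disjoint from some $\Theta_W$. Let $d=\dim N$. By Lemma~\ref{codim} we can choose successively $W_1,\dots,W_{d-1}$ such that
\[ \Gamma=\Theta_{W_1}\cap\dots\cap\Theta_{W_{d-1}}\subset U. \]
The set $\Gamma$ is complete and non-empty. Put $\Gamma'=\bigcap_i\Theta_{F_*W_i}\subset N'$. As an intersection of $d-1$ ample divisors in an irreducible projective variety of dimension $d$, the set $\Gamma'$ is connected \cite[Theorem~2.1]{FL}.

One has $H^0(E'\otimes F_*W)=H^0(F^*E'\otimes W)$, and so $\Gamma'\cap U'$ is the preimage of $\Gamma$ under the finite map $U'\to U$. It is therefore non-empty, open and closed in $\Gamma'$. Hence $\Gamma'\subset U'$.

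On the other hand, let $E'$ be the direct sum of $O^{n-2}$ and the bundle of rank two from \cite{LaP}. Then $F^*E'$ has a line subbundle of positive degree, so $H^0(F^*E'\otimes W_i)\neq0$ for all $i$ by Riemann--Roch. Thus $E'\in\Gamma'$, although $E'$ is not stable. This is a contradiction.
\end{proof}

\begin{Remark}
The Fermat quartic is a tame Galois cover of $\mathbb P^1$, branched over $0,1,\infty$. Push forward a stratified bundle with group $\mathrm{SL}_n$ along this cover. For large $p$ one obtains a regular singular stratification on $\mathbb P^1\setminus\{0,1,\infty\}$ over $\Fpbar$, whose group has a subgroup of finite index that maps onto $\mathrm{SL}_n$. The corresponding statement in \cite[Corollary~5.5]{vdP} needs four singular points and a transcendental cross-ratio.
\end{Remark}

\section{Counterexamples in characteristic two}\label{s6}

Curves of $2$-rank zero exist in every genus, for instance $y^2+y=t^{2g+1}$. The next result shows that Question~\ref{Q} has a negative answer for all of them. For genus two, compare the explicit descriptions of $V$ in \cite{LP1,Du}.

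\begin{Proposition}\label{two}
Let $p=2$ and let $X$ have genus $g\geq2$ and $2$-rank zero. Let $\kappa$ be a line bundle with $\kappa^2\cong\Omega$. A general extension $0\to\kappa^{-1}\to E\to\kappa\to0$ is stable and has no dormant connection.
\end{Proposition}

\begin{proof}
The extension is given by a class $\eta\in H^1(\Omega^{-1})=H^0(\Omega^2)^\vee$. This space has dimension $3g-3$. If $E$ has a line subbundle of degree $\geq0$, then the extension splits over $\kappa(-D)$ for some effective divisor $D$ of degree $\leq g-1$. For given $D$ these $\eta$ form a subspace of dimension $\leq\deg D$. As $D$ varies they fill a set of dimension $\leq2g-2$. So $E$ is stable for general $\eta$.

The connecting map of $0\to O\to E\otimes\kappa\to\Omega\to0$ is the bilinear form $(\omega,\omega')\mapsto\eta(\omega\omega')$ on $H^0(\Omega)$. It is non-degenerate when $\eta$ is a sum of evaluations at $g$ general points, and hence for general $\eta$. Then $h^0(E\otimes\kappa)=1$.

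Suppose that $E\cong F^*E'$. The Jacobian has no points of order two, so $F^*$ is injective on Picard groups. Thus $\det E'$ is trivial. Put $W=F_*\kappa$. The bundle $F^*W$ has a filtration with quotients $\kappa$ and $\kappa\otimes\Omega$, so its determinant is $\Omega^2\cong F^*\Omega_{X^{(1)}}$. Therefore $\det W\cong\Omega_{X^{(1)}}$.

Write $E'$ as an extension $0\to L\to E'\to L^{-1}\to0$, with class $\zeta\in H^1(L^2)$ and with $\deg L$ very negative. Then $H^0(W\otimes E')$ is the kernel of the connecting map
\[ H^0(W\otimes L^{-1})\longrightarrow H^1(W\otimes L)=H^0(W\otimes L^{-1})^\vee . \]
This map is the alternating form $(s,s')\mapsto\langle\zeta,s\wedge s'\rangle$, so its rank is even. Since $\chi(W)=0$, the dimension of $H^0(W\otimes L^{-1})$ is $-2\deg L$, which is also even. Hence $h^0(E\otimes\kappa)=h^0(E'\otimes W)$ is even, a contradiction.
\end{proof}

\end{document}
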